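\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title[Optimal regularity for approximation with $\rank Df\leq m$]{Optimal regularity for smooth approximation of mappings with rank of the derivative at most $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
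Ga\l\k{e}ski conjectured that a $C^1$ mapping on a domain in $\R^n$ with $\rank Df\leq m$ can be approximated by smooth mappings with the same bound on the rank. For locally uniform approximation this is true when $m=1$, but false in general. We prove that it holds for every $m$ and every target dimension if $f\in C^{\ell,\alpha}$ and $\ell+\alpha\geq (n-m+3)/4$. The exponent is optimal for all $m\geq 3$ and infinitely many values of $n-m$, including $2$, $3$ and $4$. We also prove that a homotopically nontrivial mapping of a closed $n$-manifold into $\Sph^N$ attains almost every value at a regular point if it has $1+(n-N)/4$ derivatives, in place of the $1+(n-N)$ required by Sard's theorem. The main analytic tool is a Sard theorem for generic projections.
\end{abstract}

\maketitle

\section{Introduction}

Mollification does not respect a bound on the rank of the derivative. Ga\l\k{e}ski \cite{Galeski} conjectured that smooth mappings are nevertheless dense among the $C^1$ mappings that obey such a bound. For uniform convergence, and in the local form given in \cite{GH1}, the conjecture reads as follows.

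\begin{conjecture}\label{Conj}
Suppose that $1\leq m<n$ and that $f:\Omega\to\R^n$ is a $C^1$ mapping on an open set $\Omega\subset\R^n$, with $\rank Df\leq m$. Then every point of $\Omega$ has a neighborhood on which $f$ is a uniform limit of $C^\infty$ mappings $g$ with $\rank Dg\leq m$.
\end{conjecture}

Goldstein and Haj\l asz \cite{GH2} proved the conjecture for $m=1$, using a factorization through metric trees. Earlier they had found counterexamples for all $m\geq 3$ and $n\geq m+2$, see \cite{GH1}. It is therefore natural to ask how smooth $f$ must be for the conclusion to hold.

The known versions of Sard's theorem give a first answer. If $f\in C^{\ell,\alpha}$ and $\ell+\alpha\geq (n-m+1)/2$, then the rank theorem and a theorem of Moreira \cite{Moreira} show that the image of $f$ has zero $(m+1)$-dimensional Hausdorff measure, and the approximation follows easily. This argument cannot be improved, because below that exponent the image may have positive measure \cite{Bates1,Kaufman}. Our main result shows that about half as many derivatives are enough.

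\begin{theorem}\label{TA}
Let $1\leq m<n$, let $\Omega\subset\R^n$ be open, and let $f\in C^{\ell,\alpha}(\Omega,\R^N)$ satisfy $\rank Df\leq m$ everywhere. Assume that
\begin{equation}\label{eq:main}
\ell+\alpha\geq\frac{n-m+3}{4}.
\end{equation}
Then for every compact $K\subset\Omega$ and every $\eps>0$ there is a $C^\infty$ mapping $g$ from a neighborhood of $K$ into $\R^N$ such that $\rank Dg\leq m$ everywhere and $|f-g|<\eps$ on $K$. If $\Omega$ is convex, $g$ can be defined on all of $\Omega$.
\end{theorem}

In particular, the conclusion of Conjecture~\ref{Conj} holds for every $m$ under condition \eqref{eq:main}. The next result shows that this condition is sharp. Let
$$
\mathcal D=\{3\}\cup\{8j+2:\ j\geq 0\}\cup\{2p-2:\ p \text{ prime}\}=\{2,3,4,8,10,12,18,\ldots\}.
$$

\begin{theorem}\label{TB}
Let $m\geq 3$, $n-m\in\mathcal D$, $N\geq m+1$ and $\ell+\alpha<(n-m+3)/4$.
\begin{itemize}
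\item[(a)] There are $f\in C^{\ell,\alpha}(\R^n,\R^N)$ with $\rank Df\leq m$ and a point $x_o\in\R^n$ such that in no neighborhood of $x_o$ is $f$ a uniform limit of $C^\infty$ mappings $g$ with $\rank Dg\leq m$.
\item[(b)] There is a $C^{\ell,\alpha}$ mapping $\Sph^n\to\Sph^{m+1}$ that is not homotopic to a constant and whose derivative has rank at most $m$ everywhere.
\end{itemize}
\end{theorem}

Dummy variables can be added to the example in (a). Hence for all $m\geq3$ and $n-m\geq 2$ the exponent in \eqref{eq:main} is within $7/4$ of the best one. We do not determine the best exponent when $n-m\notin\mathcal D$, we make no claim of sharpness for $m\leq 2$, and we do not address uniform approximation up to the boundary of $\Omega$. For $m=1$ our argument needs only $f\in C^1$, and it gives a different proof of that case of Conjecture~\ref{Conj}.

The same exponent governs a question about Sard's theorem itself. Guth \cite{Guth2} asked whether a homotopically nontrivial $C^1$ mapping $\Sph^n\to\Sph^N$ must have a point where the derivative has rank $N$. Wenger and Young \cite{WY} constructed Lipschitz counterexamples, and Goldstein, Haj\l asz and Pankka \cite{GHP} constructed $C^1$ ones. Sard's theorem \cite{Sard} excludes counterexamples of class $C^{1+(n-N)}$. In fact a quarter of the additional $n-N$ derivatives suffices.

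\begin{theorem}\label{TC}
Let $X$ be a closed $n$-manifold and $Y$ an $N$-manifold, $n\geq N\geq 4$. Let $f\in C^{\ell,\alpha}(X,Y)$, where
$$
\ell+\alpha\geq 1+\frac{n-N}{4}.
$$
If every mapping homotopic to $f$ is surjective, then for almost every $y\in Y$ there is $x\in f^{-1}(y)$ with $\rank Df(x)=N$.
\end{theorem}

By Theorem~\ref{TB}(b), this is sharp whenever $n-N+1\in\mathcal D$. In the basic cases of \cite{GH1} and \cite{GHP} we obtain the following.

\begin{corollary}
Let $0\leq\alpha\leq 1$ and $N\geq 4$. Each of the following statements holds if and only if $\alpha\geq 1/4$.
\begin{itemize}
\item[(a)] Every $f\in C^{1,\alpha}(\R^5,\R^5)$ with $\rank Df\leq 3$ is a locally uniform limit of $C^\infty$ mappings $g$ with $\rank Dg\leq 3$.
\item[(b)] Every $f\in C^{1,\alpha}(\Sph^{N+1},\Sph^N)$ with $\rank Df<N$ everywhere is homotopic to a constant.
\end{itemize}
\end{corollary}

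Smoothness beyond $C^1$ enters the proofs only through the next theorem, which may be of independent interest.

\begin{theorem}\label{TD}
Let $X$ be an $n$-manifold, let $0\leq k<N$, and let $f\in C^{\ell,\alpha}(X,\R^N)$, where
$$
\ell+\alpha\geq 1+\frac{n-N}{k+1}.
$$
Then for almost every pair $(\pi,y)$ consisting of a linear map $\pi:\R^N\to\R^{N-k}$ and a point $y\in\R^N$, the mapping $\pi\circ f$ is a submersion at every point of $f^{-1}(y)$.
\end{theorem}

For $k=0$ this is Sard's theorem in the form due to Bates \cite{Bates2}. For general $k$, it was known that under the same hypothesis $\rank Df\geq N-k$ on almost every fiber \cite{Moreira}; see also \cite{BHS,FKR}. What is new is that a single projection works along the whole fiber.

We now describe the idea of the proof of Theorem~\ref{TA}. A mapping is close to a smooth mapping of rank at most $m$ once it has been pushed off the points that have $m+1$ coordinates in a fine lattice. So the basic task, already present when $N=m+1$, is to remove one value from the image by a small perturbation.

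Theorem~\ref{TD} with $k=3$ provides $m-2$ linear coordinates that are regular along the whole fiber over this value. Fixing them leaves a mapping of rank at most $2$ from a $C^1$ manifold into $\R^3$. Such a mapping can be pushed off a point, whatever the dimension of its domain. Indeed, on the preimage of a plane through the point we have to extend a mapping into a circle. This problem has a single cohomological obstruction, and the rank condition makes it vanish. For mappings of rank at most $3$ into $\R^4$ the corresponding statement is false \cite{WY}. This accounts for the number $4$ in both Theorem~\ref{TA} and Theorem~\ref{TB}. When $N>m+1$, the sets that we have to remove intersect each other, and we first separate them by a perturbation that does not increase the rank.

Several ingredients come from earlier work. The use of Taylor polynomials and semialgebraic geometry in Sard type theorems is due to Yomdin \cite{Yomdin}, and density arguments at the borderline exponent appear in \cite{Bates2,Moreira}. We combine these with a quantitative form of the classical fact that the contact form vanishes on conormal sets. The closest predecessor of our argument for mappings into $\R^3$ is Guth's theorem that mappings $\Sph^4\to\Sph^3$ of rank at most $2$ are null-homotopic \cite[Proposition~13.4]{Guth2}, and its proof in \cite{GHP}, which also uses two generic values. The examples in Theorem~\ref{TB} come from the construction of Kaufman \cite{Kaufman} and Wenger and Young \cite{WY}, made $C^1$ in \cite{GHP}. We only choose the homotopy classes, partly following Guth \cite{Guth1}, and keep track of H\"older norms.

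Section~\ref{S2} contains the proof of Theorem~\ref{TD}. In Section~\ref{S3} we prove two results about mappings of polyhedra, and in Section~\ref{S4} we use them to remove values of differentiable mappings and to prove Theorem~\ref{TC}. Theorems~\ref{TA} and~\ref{TB} are proved in Sections~\ref{S5} and~\ref{S6}.

\subsection*{Notation}
Throughout, $\ell\geq 1$ is an integer and $0\leq\alpha\leq 1$. The class $C^{\ell,\alpha}$ consists of the $C^\ell$ mappings whose derivatives of order $\ell$ are locally $\alpha$-H\"older continuous; in particular $C^{\ell,0}=C^\ell$. \emph{Smooth} means $C^\infty$. Manifolds are second countable and have no boundary, and they are smooth unless we call them $C^1$. A \emph{closed} manifold is a compact one. A mapping into $\R^0$ counts as a submersion.

We write $\B(x,r)$ for an open ball, $\B$ for the open unit ball, and $|E|$ for the outer Lebesgue measure of $E$. Cubes are closed and have edges parallel to the axes. Cohomology has integer coefficients.

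\section{Critical points of generic projections}\label{S2}

\subsection{Semialgebraic sets}
We need three standard facts; see \cite{BCR} and \cite[Chapters~3, 6 and~7]{vdD}.

\begin{lemma}\label{L:sa}
Let $W\subset\R^a\times\R^b$ be semialgebraic and let $S$ be its projection onto $\R^a$.
\begin{itemize}
\item[(a)] $S$ is semialgebraic, and there is a semialgebraic mapping $S\to\R^b$ whose graph lies in $W$.
\item[(b)] Every semialgebraic mapping defined on $S$ is smooth on an open subset of $\R^a$ that is contained in $S$ and has full measure in $S$.
\item[(c)] The number of connected components of $\{z:(t,z)\in W\}$ is bounded independently of $t\in\R^a$.
\end{itemize}
\end{lemma}

Fix $0\leq k<N$ and $R\geq 1$. Put $q=N-k$ and
$$
\Lambda=\{1\}\times[-1,1]^{q-1}\times[-R,R]^k.
$$
We regard $\lambda\in\Lambda$ as a row vector and denote its last $k$ entries by $\hat\lambda$. Let $f$ be a $C^1$ mapping into $\R^N$ defined near $E\subset\R^n$, and let $a,b\geq 0$. Define $S(f,E;a,b)\subset\R^{N+k}$ as the set of all pairs $(y,\hat\lambda)$, $\lambda\in\Lambda$, such that
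$$
|y-f(x)|\leq a\quad\text{and}\quad|\lambda Df(x)|\leq b\quad\text{for some } x\in E.
$$
We write $S(f,E)=S(f,E;0,0)$. The following estimate is the heart of Theorem~\ref{TD}.

\begin{lemma}\label{L:poly}
Let $T:\R^n\to\R^N$ be a polynomial mapping of degree at most $\ell$, and let $Q$ be a cube of edge $\delta$ on which $\|DT\|\leq L$. If $0<\eta\leq L$, then
$$
|S(T,Q;\eta\delta,\eta)|\leq C(\eta\delta)^{k+1}(L\delta)^{q-1},
$$
where $C$ depends only on $n$, $N$, $\ell$ and $R$.
\end{lemma}

\begin{proof}
Denote the set in question by $S$ and its points by $(y,c)$. By Lemma~\ref{L:sa}(a) we can choose $x\in Q$ and $\lambda\in\Lambda$ as functions of $(y,c)\in S$ so that
$$
\hat\lambda=c,\qquad |y-T(x)|\leq\eta\delta,\qquad|\lambda DT(x)|\leq\eta.
$$
Moreover, we can make this choice semialgebraic jointly in $(y,c)$ and in the parameters, which are $\eta$, the cube $Q$ and the coefficients of $T$. For fixed parameters, $x$ and $\lambda$ are smooth on an open set $S'\subset S$ of full measure. On $S'$ consider the differential forms
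$$
\theta=\sum_{i=1}^N\lambda_i\,dy_i,\qquad
\omega=\theta\wedge(d\theta)^k\wedge dy_2\wedge\dots\wedge dy_q.
$$
The last $q-1$ factors of $\omega$ annihilate all terms of $\theta$ and $d\theta$ that involve $\lambda_2,\dots,\lambda_q$. Since $\lambda_1=1$ and $\hat\lambda=c$, it follows that
\begin{equation}\label{eq:vol}
\omega=\pm k!\,dy_1\wedge\dots\wedge dy_N\wedge dc_1\wedge\dots\wedge dc_k.
\end{equation}
On the other hand, if $e=y-T(x)$ and $\zeta=\lambda DT(x)$, then
$$
\theta=\sum_{j=1}^n\zeta_j\,dx_j+\sum_{i=1}^N\lambda_i\,de_i.
$$
Thus $\theta$ is a sum of $n+N$ terms $u\,dv$, where in each term $u$ takes values in an interval $[-A,A]$ and $v$ in an interval of length $B$, with $AB\leq 2R\eta\delta$. Consequently, $\omega$ is a sum of $(n+N)^{k+1}$ forms
\begin{equation}\label{eq:term}
u_0\,dv_0\wedge du_1\wedge dv_1\wedge\dots\wedge du_k\wedge dv_k\wedge dy_2\wedge\dots\wedge dy_q,
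\end{equation}
where each $(u_i,v_i)$ is one of these pairs. The coefficient of \eqref{eq:term} is $u_0\det D\Phi$, where
$$
\Phi=(v_0,u_1,v_1,\dots,u_k,v_k,y_2,\dots,y_q):S\to\R^{N+k}.
$$

A point of $S'$ with $\det D\Phi\neq 0$ is isolated in its fiber. As $\Phi$ is jointly semialgebraic in the point and in the parameters, Lemma~\ref{L:sa}(c) bounds the number of such points in a fiber by a constant depending only on $n,N,\ell,R$. Each $y_i$ ranges over an interval of length at most $(\sqrt n+2)L\delta$. Hence the area formula gives
$$
\int_{S'}|u_0\det D\Phi|\leq C A_0\,|\Phi(S)|\leq CA_0B_0\prod_{i=1}^k(2A_iB_i)\,(L\delta)^{q-1}
\leq C(\eta\delta)^{k+1}(L\delta)^{q-1}.
$$
Summing over the terms \eqref{eq:term} and using \eqref{eq:vol} proves the lemma.
\end{proof}

\subsection{Mappings of class $C^{\ell,\alpha}$}

\begin{lemma}\label{L:null}
Let $n>N$, let $U\subset\R^n$ be open, and let $f\in C^{\ell,\alpha}(U,\R^N)$, where $\alpha>0$ and $\ell+\alpha=\sigma:=1+(n-N)/(k+1)$. Then $|S(f,U)|=0$.
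\end{lemma}

\begin{proof}
Only points where $r:=\rank Df<N$ contribute to $S(f,U)$, and this set is unaffected by changes of variables in the domain. Near a point of rank $r$ we can make a $C^{\ell,\alpha}$ change of variables after which $x=(x',x'')\in\R^r\times\R^{n-r}$ and $r$ of the components of $f$ are the coordinates $x'$. In this chart $\partial_{x''}f=0$ at every point of rank $r$. Countably many such charts suffice. It is therefore enough to fix $r<N$ and a cube $Q_0\subset U$, and to prove that $|S(f,F)|=0$, where
$$
F=\{x\in\operatorname{int}Q_0:\ \partial_{x''}f(x)=0\}.
$$
Constants below may depend on $f$, $Q_0$ and $R$.

Let $Q\subset Q_0$ be a cube of edge $\delta$ and let $T$ be the Taylor polynomial of $f$ of degree $\ell$ at its center. On $Q$ we have $|f-T|\leq C\delta^\sigma$ and $\|Df-DT\|\leq C\delta^{\sigma-1}$. We apply Lemma~\ref{L:poly} with $\eta=C\delta^{\sigma-1}$. Since $\sigma(k+1)+q-1=n$, we obtain
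\begin{equation}\label{eq:cube}
|S(f,Q;\delta^\sigma,\delta^{\sigma-1})|\leq C\delta^n.
\end{equation}
In particular, $|S(f,E)|=0$ for every set $E\subset \operatorname{int}Q_0$ of measure zero.

We now improve \eqref{eq:cube} at a density point $x_o$ of $F$. Let $Q$ be the cube of edge $\delta$ centered at $x_o$, and for $x=(x',x'')$ put $\bar x=(x',x_o'')$. We claim that, as $\delta\to0$,
\begin{equation}\label{eq:flat}
\sup_{x\in Q}|f(x)-f(\bar x)|=o(\delta^\sigma),\qquad
\sup_{x\in Q}\|Df(x)-Df(\bar x)\|=o(\delta^{\sigma-1}).
\end{equation}
The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Hence $\partial_{x''}f$ and all its derivatives of order at most $\ell-1$ vanish on a set $F'\subset F$ of full measure. By Taylor's formula, $\|\partial_{x''}f\|\leq C\dist(\cdot,F')^{\sigma-1}$, and the right hand side is $o(\delta^{\sigma-1})$ on the doubled cube $2Q$. Therefore $G(x)=f(x)-f(\bar x)$ is $o(\delta^\sigma)$ on $2Q$. Comparing $G$ with its Taylor polynomial and using the equivalence of norms on polynomials of degree at most $\ell$, we get
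$$
\|DG(x)\|\leq C\Big(t^{-1}\sup_{\B(x,t)}|G|+t^{\sigma-1}\Big)
\qquad\text{for } x\in Q,\ 0<t<\delta/2.
$$
Taking $t$ to be a small fixed multiple of $\delta$ shows that $DG=o(\delta^{\sigma-1})$ on $Q$. Since $\partial_{x'}f(x)-\partial_{x'}f(\bar x)=\partial_{x'}G(x)$ and $\partial_{x''}f=o(\delta^{\sigma-1})$ on $Q$, this proves \eqref{eq:flat}.

Fix an integer $M\geq 1$, and cover $Q\cap\{x''=x_o''\}$ by $M^r$ cubes $Q_i\subset Q$ of edge $\delta/M$. By \eqref{eq:flat}, for all small $\delta$,
$$
S(f,Q)\subset\bigcup_i S\big(f,Q_i;(\delta/M)^\sigma,(\delta/M)^{\sigma-1}\big).
$$
Thus $|S(f,Q)|\leq CM^{r-n}|Q|$ by \eqref{eq:cube}, with $C$ independent of $x_o$ and $M$. By the Vitali covering theorem, almost all of $F$ is covered by disjoint cubes in $Q_0$ satisfying this inequality. Hence $|S(f,F)|\leq CM^{r-n}|Q_0|$. Since $r<n$, it remains to let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
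We may assume that $X=U$ is an open subset of $\R^n$. If $n\leq N$, then $f$ is a submersion on almost every fiber by the $C^1$ case of Sard's theorem, and any surjective $\pi$ will do. So let $n>N$. Passing to a larger H\"older class, we may assume that $\ell$ and $\alpha$ are as in Lemma~\ref{L:null}. The exceptional sets below are $\sigma$-compact, so Fubini's theorem applies to them.

For $y\in\R^N$ let $\hat y$ denote its last $k$ coordinates. Almost every $\pi$ has the form $G\pi_c$, where $G\in GL(q)$, $c=(c^1,\dots,c^q)\in(\R^k)^q$, and
$$
\pi_c(y)=(y_i+c^i\cdot\hat y)_{1\leq i\leq q}.
$$
The mapping $\pi\circ f$ fails to be a submersion at $x$ if and only if $\mu\,\pi_c Df(x)=0$ for some row vector $\mu\neq 0$. After rescaling, one entry of $\mu$ equals $1$ and the others lie in $[-1,1]$. By symmetry it suffices to treat the case $\mu_1=1$.

Fix $c^2,\dots,c^q$. The linear change of variables $y_i\mapsto y_i+c^i\cdot\hat y$, $2\leq i\leq q$, reduces the problem to $c^2=\dots=c^q=0$. Then $\mu\pi_c=(1,\mu_2,\dots,\mu_q,c^1)$, so the exceptional pairs $(y,c^1)$ with $c^1\in[-R,R]^k$ form the set $S(f,U)$. It has measure zero for every $R$, by Lemma~\ref{L:null}.
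\end{proof}

\section{Mappings of polyhedra}\label{S3}

For a countable, locally finite simplicial complex $P$, let $P_j$ be its $j$-th barycentric subdivision, with $P_0=P$, and let $P_j^{(q)}$ be the $q$-skeleton of $P_j$. We call $a\in\R^q$ a \emph{thin value} of a continuous mapping $g:P\to\R^q$ if
$$
a\notin g\big(P_j^{(q)}\big)\qquad\text{for all } j\geq 0.
$$
Every $C^1$ manifold has a $C^1$ triangulation \cite{Whitehead}, and a bound on the rank produces thin values.

\begin{lemma}\label{L:thin}
Let $P$ be a $C^1$ triangulation of a $C^1$ manifold $M$, let $g\in C^1(M,\R^q)$, and let $D\subset\R^q$. If $\rank Dg<q$ on $g^{-1}(D)$, then almost every point of $D$ is a thin value of $g$.
\end{lemma}

\begin{proof}
The restriction of $g$ to a simplex of $P_j$ of dimension at most $q$ is $C^1$, and it has rank less than $q$ at the points mapped into $D$. By the area formula, the image of these points has measure zero. There are only countably many such simplices.
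\end{proof}

\begin{lemma}\label{L:coh}
Let $P$ be a finite complex and let $a,b$ be thin values of $g:P\to\R^{q+1}$. Let $A$ be a subcomplex with $P^{(q)}\subset A$ and $a,b\notin g(A)$. Then every compact subset of $P\setminus g^{-1}(\{a,b\})$ lies in a subcomplex $L$ of some $P_j$ such that
$$
A\subset L,\qquad a,b\notin g(L),\qquad H^q(L,A)=0.
$$
\end{lemma}

\begin{proof}
Let $L$ be the union of the simplices of $P_j$ whose images omit $a$ and $b$. It contains $A$ and $P_j^{(q+1)}$, and for large $j$ it contains the given compact set. In the exact sequence
$$
H^q(P,A)\to H^q(L,A)\to H^{q+1}(P,L)
$$
both outer groups vanish, because the corresponding relative cochain groups do.
\end{proof}

Recall that homotopy classes of mappings from a finite complex $L$ into $\R^2\setminus\{0\}$ correspond bijectively to elements of $H^1(L)$, by pulling back a generator \cite[Theorem~4.57]{Hatcher}. We identify $\R^2$ with $\C$ and write $[a,b]$ for the segment joining $a$ and $b$.

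\begin{lemma}\label{L:log}
Let $P$ be a finite complex and let $a\neq b$ be thin values of $h:P\to\C$ with $h(P^{(1)})\cap[a,b]=\varnothing$. Then $h-a$ has a continuous logarithm on every compact subset of $\{0<|h-a|<|b-a|\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:coh} to the given compact set, with $q=1$ and $A=P^{(1)}$. The function $(z-a)/(z-b)$ has a logarithm on $\C\setminus[a,b]$, so $(h-a)/(h-b)$ has one on $A$. The restriction $H^1(L)\to H^1(A)$ is injective, so $(h-a)/(h-b)$ has a logarithm on $L$. Finally, $z-b$ has a logarithm on the disc $|z-a|<|b-a|$.
\end{proof}

In the next result there is no restriction on the dimension of $P$.

\begin{proposition}\label{P:ext}
Let $P$ be a finite complex and let $a\neq b$ be thin values of $g:P\to\R^3$. Let $A$ be a subcomplex with $P^{(2)}\subset A$ and $g(A)\cap[a,b]=\varnothing$. Then $g|_A$ extends to a continuous mapping $P\to\R^3$ that omits the midpoint of $[a,b]$.
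\end{proposition}

\begin{proof}
We may assume that $a=(0,0,-1)$ and $b=(0,0,1)$. Write $g=(g',g_3)\in\R^2\times\R$. The set $V=\R^3\setminus\{a,b\}$ is the union of the open sets
$$
V_0=\R^2\times(-1,1)\qquad\text{and}\qquad V_1=\R^3\setminus[a,b].
$$
Excision and the projection $V_0\to\R^2$ give isomorphisms
\begin{equation}\label{eq:exc}
H^2(V,V_1)\cong H^2(V_0,V_0\cap V_1)\cong H^2(\R^2,\R^2\setminus\{0\}).
\end{equation}

Let $L'$ be the union of the simplices of $P_j$ that meet $g_3^{-1}(0)$, with $j$ so large that $g(L')\subset V_0$. Put $A'=L'\cap A$. Lemma~\ref{L:coh} with $q=2$ provides $L\supset L'\cup A$ such that $H^2(L,A)=0$ and $g$ maps the pair $(L,A)$ into $(V,V_1)$. By \eqref{eq:exc}, the homomorphism
$$
(g')^*:H^2(\R^2,\R^2\setminus\{0\})\to H^2(L',A')
$$
factors through $H^2(L,A)$, so it is zero.

It follows that the class of $g'|_{A'}:A'\to\R^2\setminus\{0\}$ in $H^1(A')$ has zero coboundary in $H^2(L',A')$, and so it is the restriction of a class in $H^1(L')$. By the homotopy extension property, $g'|_{A'}$ extends to a mapping $L'\to\R^2\setminus\{0\}$. Together with $g'|_A$ this defines a continuous mapping on $L'\cup A$, which we extend to $\tilde g':P\to\R^2$ by the Tietze theorem. The mapping $(\tilde g',g_3)$ agrees with $g$ on $A$. It omits $0$, because $\tilde g'\neq0$ wherever $g_3=0$.
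\end{proof}

\section{Removing a value from the image}\label{S4}

\subsection{Perturbations that do not increase the rank}
We say that a mapping is \emph{locally a smooth function of} $f$ if every point $x$ has a neighborhood on which the mapping equals $\Phi\circ f$, with $\Phi$ smooth near $f(x)$. By the chain rule, the rank of its derivative is then at most that of $Df$.

\begin{proposition}\label{P:one}
Let $X$ be a closed manifold, let $m\geq 1$ and $q\geq 0$, and let
$$
f=(u,h,v)\in C^1(X,\R^{m-1}\times\C\times\R^q),\qquad \rank Df\leq m.
$$
Assume that $u$ is a submersion at every point of $f^{-1}(0)$. Then for every $r>0$ there is $\tilde h:X\to\C$, locally a smooth function of $f$, such that
\begin{itemize}
\item[(a)] $(u,\tilde h,v)$ omits $0$;
\item[(b)] $|\tilde h-h|\leq r$ everywhere, and $\tilde h=h$ wherever $|f|\geq r$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove this with $2r$ in place of $r$. We may take $r$ so small that $u$ is a submersion on $\{|f|<2r\}$. Then $M=\{u=0,\ |f|<2r\}$ is a $C^1$ manifold, and $\rank D(h|_M)\leq 1$. Triangulate $M$ and choose a finite subcomplex $P$ containing the compact set $\{u=0,\ v=0,\ |h|\leq r\}$.

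By Lemma~\ref{L:thin}, almost every point of $\C$ is a thin value of $h|_P$. Choose a thin value $a$ with $|a|<r/2$. Since $a$ is not in the compact set $h(P^{(1)})$, there is a thin value $b$ with $0<|b-a|<r/2$ and $h(P^{(1)})\cap[a,b]=\varnothing$. Put $\delta=|b-a|/4$. By Lemma~\ref{L:log}, $h-a$ has a continuous logarithm on the compact set
$$
\{u=0,\ v=0,\ \delta\leq|h-a|\leq3\delta\}\subset P.
$$
This logarithm extends to a neighborhood of that set in $X$: if $\varphi$ is any continuous extension of it, add to $\varphi$ the principal logarithm of $(h-a)e^{-\varphi}$. By compactness, there is $0<\eta<r$ such that the extension, denoted by $\log(h-a)$, is defined on
$$
\{|(u,v)|\leq\eta,\ \delta\leq|h-a|\leq3\delta\}.
$$

Let $\beta$ be a smooth function of $|h-a|$ with values in $[0,1]$, equal to $0$ when $|h-a|\leq 3\delta/2$ and to $1$ when $|h-a|\geq5\delta/2$. On the open set $\{|(u,v)|<\eta\}$ define
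$$
h_1=\begin{cases}
a+\delta & \text{if } |h-a|\leq\delta,\\
a+\exp\big(\beta\log(h-a)+(1-\beta)\log\delta\big) & \text{if } \delta<|h-a|<3\delta,\\
h & \text{if } |h-a|\geq3\delta.
\end{cases}
$$
Then $h_1$ omits $a$ and is locally a smooth function of $h$. Also, $h_1=h$ where $|h|\geq r$, and $|h_1|<r$ where $|h|<r$.

Let $\kappa$ be a diffeomorphism of $\C$ that is the identity outside $\B(0,r)$ and satisfies $\kappa(a)=0$. Let $\chi$ be a smooth function of $(u,v)$ with values in $[0,1]$, compactly supported in $\{|(u,v)|<\eta\}$, and equal to $1$ at the origin. Define
$$
\tilde h=(1-\chi)h+\chi\cdot(\kappa\circ h_1).
$$
This is locally a smooth function of $f$. Where $(u,v)=0$ we have $\tilde h=\kappa\circ h_1\neq0$, which proves (a). We have $\tilde h=h$ unless $|h|<r$ and $|(u,v)|<r$, and in that case $|\tilde h|<r$. This proves (b).
\end{proof}

\subsection{Continuous perturbations}

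\begin{proposition}\label{P:two}
Let $X$ be a manifold, let $N\geq 3$, and let
$$
f=(u,g)\in C^1(X,\R^{N-3}\times\R^3).
$$
Let $B\subset\R^N$ be an open ball such that $f^{-1}(\overline B)$ is compact. Suppose that $y'\in\R^{N-3}$ and $D\subset\R^3$ satisfy $|D|>0$ and $\{y'\}\times D\subset B$, and that at every point of $f^{-1}(\{y'\}\times D)$ the mapping $u$ is a submersion while $f$ is not. Then there is a continuous mapping $\tilde f:X\to\R^N$ that agrees with $f$ outside $f^{-1}(B)$ and maps $f^{-1}(B)$ into $\partial B$.
\end{proposition}

\begin{proof}
Let $\Sigma=u^{-1}(y')$, and let $M$ be the set of points of $\Sigma\cap f^{-1}(B)$ at which $u$ is a submersion. It is relatively open in $\Sigma$ and it is a $C^1$ manifold. At the points of $M\cap g^{-1}(D)$ we have
$$
\rank D(g|_M)=\rank Df-(N-3)\leq 2.
$$
Triangulate $M$. By Lemma~\ref{L:thin}, the set $D'\subset D$ of thin values of $g|_M$ is uncountable. Choose $a\in D'$ that is not isolated in $D'$.

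The set $Z=f^{-1}(y',a)$ is a compact subset of $M$. Let $P$ be the union of the closed simplices that meet $Z$. This is a finite complex and a neighborhood of $Z$ in $\Sigma$. Let $A$ be the union of the simplices of $P$ that do not meet $Z$. Since $a$ is thin, $P^{(2)}\subset A$. Let $\Gamma$ be the closure of $\Sigma\setminus P$. A point of $\Gamma\cap P$ lies in a simplex that is disjoint from $Z$, so $\Gamma\cap P\subset A$.

The closed set $\Gamma\cup A\subset\Sigma$ is disjoint from $Z$, and $f^{-1}(\overline B)$ is compact. Hence there is a ball $B'\subset\R^3$ centered at $a$ such that
$$
\{y'\}\times B'\subset B\qquad\text{and}\qquad g(\Gamma\cup A)\cap B'=\varnothing.
$$
Choose $b\in D'\cap B'$ with $b\neq a$, and let $w=(a+b)/2$. Proposition~\ref{P:ext} gives $\tilde g:P\to\R^3\setminus\{w\}$ with $\tilde g=g$ on $A$. Set $\tilde g=g$ on $\Gamma\cup(X\setminus f^{-1}(B))$, and extend $\tilde g$ continuously to $X$.

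Then $\tilde g\neq w$ on $\Sigma=P\cup\Gamma$. So $(u,\tilde g)$ omits the point $(y',w)\in B$ and agrees with $f$ outside $f^{-1}(B)$. To obtain $\tilde f$, compose $(u,\tilde g)$ on $f^{-1}(\overline B)$ with the radial projection from $(y',w)$ onto $\partial B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $E$ be the set of points of $Y$ that are not attained at any point of rank $N$. This set is closed. Suppose that it has positive measure. Choose a coordinate neighborhood $V$, identified with $\R^N$, such that $|E\cap V|>0$. The mapping $f:f^{-1}(V)\to\R^N$ is proper.

By Theorem~\ref{TD} with $k=3$, there is a surjective linear map $\pi:\R^N\to\R^{N-3}$ such that $\pi\circ f$ is a submersion on almost every fiber of $f$. After a linear change of coordinates, $\pi$ is the projection onto the first $N-3$ coordinates. Take a ball $B\subset V$ with $|E\cap B|>0$. By Fubini's theorem there are $y'$ and $D$ that satisfy the assumptions of Proposition~\ref{P:two}. The resulting mapping $\tilde f$, extended by $f$ to all of $X$, omits $B$. It is homotopic to $f$ along segments in $\overline B$, which is a contradiction.
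\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{S5}

We will prove the following version of the theorem.

\begin{theorem}\label{T:closed}
Let $X$ be a closed $n$-manifold, let $1\leq m<n$, and let $f\in C^{\ell,\alpha}(X,\R^N)$ satisfy $\rank Df\leq m$. If \eqref{eq:main} holds, or if $m=1$, then $f$ is a uniform limit of smooth mappings $g:X\to\R^N$ with $\rank Dg\leq m$.
\end{theorem}

To deduce Theorem~\ref{TA}, take $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on $K$, and a regular value $c\in(0,1)$ of $\varphi$. Then
$$
X=\{(x,t)\in\Omega\times\R:\ t^2=\varphi(x)-c\}
$$
is a closed $n$-manifold. If $G$ approximates the mapping $(x,t)\mapsto f(x)$ on $X$, then $g(x)=G(x,\sqrt{\varphi(x)-c})$ approximates $f$ on the neighborhood $\{\varphi>c\}$ of $K$. If $\Omega$ is convex, we may assume that $K$ is convex. A mollification of the nearest point projection onto $K$ is a smooth mapping $\R^n\to K$ that is close to the identity on $K$. Composing $g$ with it gives an approximation defined everywhere.

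We turn to the proof of Theorem~\ref{T:closed}. Fix $\eps>0$. For a mapping $F:X\to\R^N$ and a set $I\subset\{1,\dots,N\}$, write $F_I=(F_i)_{i\in I}$. If $\#I\geq3$, let $I^-$ be $I$ without its three largest elements. Finally, put
$$
I_F(x)=\{i:\ F_i(x)\in\eps\Z\}.
$$
Assume for now that $m\geq 2$. The plan is as follows.
\begin{itemize}
\item[1)] A generic affine change of coordinates gives $\#I_f\leq m+2$.
\item[2)] A perturbation that does not increase the rank lowers this bound to $m+1$.
\item[3)] A continuous perturbation lowers it to $m$.
\item[4)] A mapping with $\#I_F\leq m$ is close to a smooth mapping of rank at most $m$.
\end{itemize}

\medskip\noindent{\bf Generic coordinates.}
We claim that for almost every $N\times N$ matrix $A$ and vector $b\in\R^N$, the mapping $F=Af+b$ has the following properties:
\begin{itemize}
\item[(G1)] if $m+1\leq\#I\leq m+3$, then $F_{I^-}$ is a submersion at every point where $F_I\in(\eps\Z)^I$;
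\item[(G2)] $\#I_F\leq m+2$ everywhere.
\end{itemize}

Fix $I$ as in (G1), and let $A_I$ consist of the rows of $A$ indexed by $I$. If $\#I=3$, there is nothing to prove. Otherwise let $\mathcal E$ be the closed set of pairs $(A_I,y)$ such that $A_{I^-}f$ fails to be a submersion at some point of $(A_If)^{-1}(y)$. For $G\in GL(\R^I)$, let $\pi_G$ consist of the rows of $G$ indexed by $I^-$. Then $(GA_I,Gy)\in\mathcal E$ if and only if the pair $(\pi_G,y)$ is exceptional in Theorem~\ref{TD} for the mapping $A_If$ and $k=3$. That theorem applies, because
$$
\ell+\alpha\geq 1+\frac{n-m-1}{4}\geq 1+\frac{n-\#I}{4}.
$$
So for every $A_I$, the pairs $(G,y)$ with $(GA_I,Gy)\in\mathcal E$ form a null set. By Fubini's theorem there is $G$ for which the pairs $(A_I,y)$ with this property form a null set. Hence $|\mathcal E|=0$. As $(\eps\Z)^I$ is countable, (G1) holds for almost all $(A,b)$.

Now let $\#I=m+3$, so that $\#I^-=m$. The set where $A_If$ has rank $m$ is open. By the rank theorem, its image is a countable union of $m$-dimensional $C^1$ manifolds, and so it has measure zero. Thus for almost every $b$, the mapping $F_I$ takes no value in $(\eps\Z)^I$ at points of rank $m$. Together with (G1), this proves (G2).

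We choose $(A,b)$ close to $(\mathrm{Id},0)$ and replace $f$ by $Af+b$. This changes $f$ by less than $\eps$. From now on $f$ satisfies (G1) and (G2).

\medskip\noindent{\bf Lowering the multiplicity.}
The next two steps follow the same scheme. Let $F:X\to\R^N$ be continuous, with $\#I_F\leq q$ everywhere. For $\#J=q$, $z\in(\eps\Z)^J$ and $0<r<\eps/3$, put
$$
W_{J,z}=\{x\in X:\ |F_J(x)-z|\leq r\}.
$$
Only finitely many of these compact sets are nonempty. As $r\to0$, they decrease to the pairwise disjoint sets $F_J^{-1}(z)$. So for small $r$ they are pairwise disjoint, and $I_F(x)\subset J$ for $x\in W_{J,z}$.

Suppose that for every $(J,z)$ we modify $F_J$ on $W_{J,z}$, by at most $2r$, so that it omits $z$ there, and that we change nothing else. The new mapping $\tilde F$ satisfies
\begin{equation}\label{eq:scheme}
I_{\tilde F}(x)\subsetneq J\quad\text{for } x\in W_{J,z},
\qquad
\#I_{\tilde F}\leq q-1\quad\text{on } X.
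\end{equation}
Indeed, on $W_{J,z}$ the point $\tilde F_J(x)$ is different from $z$ and within $3r<\eps$ of it, so it is not a lattice point. Outside the sets $W_{J,z}$ we already had $\#I_F<q$.

\medskip\noindent{\bf From $m+2$ to $m+1$.}
Apply the scheme to $f$, with $q=m+2$. By (G1), we can take $r$ so small that $f_{J^-}$ is a submersion on each $W_{J,z}$. Write $f_J-z=(u,h,v)$, where $u$ consists of the $m-1$ components indexed by $J^-$, $h$ of the next two components, and $v$ of the last one. Proposition~\ref{P:one} provides the required modification, and it changes only $h$.

The resulting mapping $F$ is locally a smooth function of $f$. Hence $F\in C^1$ and $\rank DF\leq m$. Also $|F-f|<\eps$ and $\#I_F\leq m+1$.

We claim that $F$ still satisfies (G1) for $\#I=m+1$. Let $F_I(x)\in(\eps\Z)^I$. If $x$ lies in none of the sets $W_{J,z}$, then $F=f$ near $x$ and the claim is clear. If $x\in W_{J,z}$, then $I\subset J$ by \eqref{eq:scheme}. The $m-2$ smallest elements of $I$ are among the $m-1$ smallest elements of $J$, that is, $I^-\subset J^-$. Since $F_{J^-}=f_{J^-}$ near $x$ and $f_{J^-}$ is a submersion at $x$, so is $F_{I^-}$.

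\medskip\noindent{\bf From $m+1$ to $m$.}
Apply the scheme to $F$, with $q=m+1$. Take $r$ so small that $F_{J^-}$ is a submersion on each $W_{J,z}$. The mapping $F_J:X\to\R^{m+1}$ is nowhere a submersion. Write $z=(y',z'')\in\R^{m-2}\times\R^3$. Proposition~\ref{P:two}, with $B=\B(z,r)$ and $D=\B(z'',r)$, provides the required modification of $F_J$. We obtain a continuous mapping $\tilde F$ with $|\tilde F-F|<\eps$ and
\begin{equation}\label{eq:goal}
\#I_{\tilde F}\leq m\quad\text{on } X.
\end{equation}

\medskip\noindent{\bf The case $m=1$.}
Here we reach \eqref{eq:goal} directly. There are finitely many triples $(i,j,z)$, with $i<j$ and $z\in(\eps\Z)^2$, for which $z$ is within distance $\eps$ of the image of $(f_i,f_j)$. We treat them one at a time. Proposition~\ref{P:one}, with $q=0$, makes the components $i,j$ of the current mapping omit $z$, and the new mapping is again $C^1$ of rank at most $1$. Since $X$ is compact, we can make each perturbation so small that the values removed earlier remain omitted, and the total change is less than $\eps$.

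\medskip\noindent{\bf Smoothing and conclusion.}
By \eqref{eq:goal} and compactness, there is $0<\tau<\eps/4$ such that at every point at most $m$ components of $\tilde F$ are within $2\tau$ of $\eps\Z$. Choose a smooth $H:X\to\R^N$ with $|H-\tilde F|<\tau$. As in \cite{GH2,GHP}, we finish with a staircase function. Let $\xi:\R\to\R$ be smooth and nondecreasing, with
$$
\xi(t)=\big(j+\tfrac12\big)\eps\qquad\text{for } j\eps+\tau\leq t\leq(j+1)\eps-\tau,\quad j\in\Z.
$$
Then $|\xi(t)-t|\leq\eps$. Put $g=(\xi\circ H_1,\dots,\xi\circ H_N)$. At every point at most $m$ of the numbers $\xi'(H_i)$ are nonzero, so $\rank Dg\leq m$. The distance from $g$ to the original mapping $f$ is at most $(4+\sqrt N)\eps$. Since $\eps$ was arbitrary, the proof is complete.
\hfill$\Box$

\section{Proof of Theorem~\ref{TB}}\label{S6}

\subsection{The homotopy classes}
Call $\gamma\in\pi_i(\Sph^3)$ \emph{additive} if $(a+b)\circ\gamma=a\circ\gamma+b\circ\gamma$ for all spaces $Y$ and all $a,b\in\pi_3(Y)$. It suffices to check this for the two inclusions into $Y=\Sph^3\vee\Sph^3$. Suspensions are additive; see \cite{WY}.

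\begin{lemma}\label{L:class}
For every $d\in\mathcal D$ there is an additive class $\gamma\in\pi_{d+2}(\Sph^3)$ all of whose iterated suspensions are nonzero.
\end{lemma}

\begin{proof}
If $d\in\{2,3,4\}$ or $d=8j+2$, then $\pi_{d+1}(\Sph^2)$ contains a stably nontrivial class, and we let $\gamma$ be its suspension. For $d=2,3,4$ these are the Hopf class $\eta$ and the compositions $\eta^2$ and $\eta^3$, see \cite{Toda}. For $d=8j+2$, the nonzero element of the image of the $J$-homomorphism in the stable stem $8j+1$ comes from $\pi_{8j+3}(\Sph^2)$. For this fact see \cite{Curtis,DM} and the discussion in \cite[Section~1]{Guth1}.

Let $d=2p-2$, where $p$ is an odd prime. The group $\pi_{2p}(\Sph^3)$ contains a stably nontrivial element $\gamma$ of order $p$, see \cite{Toda}. If $a,b$ are the two inclusions into $\Sph^3\vee\Sph^3$, then $(a+b)\circ\gamma-a\circ\gamma-b\circ\gamma$ is annihilated by $p$. By Hilton's theorem \cite{Hilton}, it lies in a direct sum of groups $\pi_{2p}(\Sph^{2w+1})$ with $w\geq2$. By Serre's theorem \cite{Serre}, $\pi_i(\Sph^{2w+1})$ has no $p$-torsion for $i<2w+2p-2$. So this element is zero.
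\end{proof}

\subsection{A self-similar mapping}
Let $\I=[0,1]^4$, and identify $\partial\I$ with $\Sph^3$. For an integer $L\geq1$, divide $\I$ into $L^4$ equal cubes $\I_i$ and let $J=\bigcup_i\partial\I_i$.

We first note that a continuous mapping $G$ from a manifold into $J$, smooth near a closed set, is homotopic in $J$ to a smooth mapping into $J$ that agrees with $G$ near that set. To see this, let $\Xi:\R^4\to\R^4$ apply to each coordinate a smooth nondecreasing function that equals $j/L$ on $[(j-\frac14)/L,(j+\frac14)/L]$, $j\in\Z$. Then $\Xi$ maps a neighborhood of $J$ into $J$, and each closed cell of $J$ into itself. Take a smooth approximation $H$ of $G$ that agrees with $G$ on a neighborhood of the closed set. The required mapping is $(1-\chi)H+\chi\cdot(\Xi\circ H)$, where the cutoff function $\chi$ vanishes near the closed set and equals $1$ outside that neighborhood.

\begin{proposition}\label{P:ex}
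Let $d\geq 2$, let $\gamma\in\pi_{d+2}(\Sph^3)$ be additive, and let $s:=\ell+\alpha<(d+3)/4$. Then there is a $C^{\ell,\alpha}$ mapping $F:\R^{d+3}\to\I\subset\R^4$ with $\rank DF\leq3$ such that
\begin{itemize}
\item[(a)] $F(x)\in\partial\I$ for $|x|\geq3/4$, and $F:\partial\B\to\partial\I$ represents $\gamma$;
\item[(b)] $F\circ S_1=T_1\circ F$ on $\overline\B$, for some contracting homotheties $S_1:\overline\B\to\B$ and $T_1:\I\to\I$.
\end{itemize}
\end{proposition}

\begin{proof}
Represent $\gamma$ by a mapping $\phi:\Sph^{d+2}\to\partial\I$ that is smooth as a mapping into $\R^4$. Choose a smooth $G_0:\R^{d+3}\to\I$ with $G_0(x)=\phi(x/|x|)$ for $|x|\geq1/2$.

There is $c=c(d)>0$ such that for every $L$, the ball $\B(0,1/2)$ contains $L^4$ disjoint closed balls $\overline{\B}(x_i,2\rho)$, where $\rho=cL^{-4/(d+3)}$. Since $4s<d+3$, we can fix $L$ so large that
\begin{equation}\label{eq:ratio}
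L\rho^s>1.
\end{equation}
Let $S_i(x)=x_i+\rho x$ and $B_i=S_i(\B)$, and let $T_i$ be the homothety of ratio $1/L$ that maps $\I$ onto $\I_i$.

The complex $J$ is $2$-connected. So by the Hurewicz theorem, the classes $\iota,\iota_i\in\pi_3(J)$ of $\partial\I$ and $\partial\I_i$ satisfy $\iota=\sum_i\iota_i$. Additivity gives
$$
\iota\circ\gamma=\sum_i\iota_i\circ\gamma\quad\text{in }\pi_{d+2}(J).
$$
This is precisely the condition for the mapping given by $G_0$ on $\partial\B(0,1/2)$, and by $T_i\circ G_0\circ S_i^{-1}$ on the spheres $\partial\B(x_i,2\rho)$, to extend over the region between these spheres as a mapping into $J$. After smoothing as above, we obtain a smooth $G_1:\R^{d+3}\to\I$ such that
$$
G_1=G_0\ \text{ for }|x|\geq\tfrac34,\qquad
G_1=T_i\circ G_0\circ S_i^{-1}\ \text{ near }\overline{B_i},\qquad
G_1\in J\ \text{ outside }\textstyle\bigcup_iB_i.
$$

Define $G_{j+1}$ inductively as $T_i\circ G_j\circ S_i^{-1}$ on $B_i$ and as $G_1$ elsewhere. For $j\geq1$, the difference $G_{j+1}-G_j$ vanishes outside the balls $B_i$, and on $B_i$ it equals $L^{-1}(G_j-G_{j-1})\circ S_i^{-1}$. Since $G_1-G_0$ is smooth and compactly supported in $\B$, all these differences are smooth, and
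$$
\sup\|D^q(G_{j+1}-G_j)\|\leq C_q\,(L\rho^q)^{-j},\qquad q=0,1,2,\ldots
$$
Interpolating between $q=\ell$ and $q=\ell+1$ gives
$$
\|G_{j+1}-G_j\|_{C^{\ell,\alpha}}\leq C(L\rho^s)^{-j}.
$$
By \eqref{eq:ratio}, $G_j$ converges in $C^{\ell,\alpha}$ to a mapping $F$, and $F$ satisfies (a) and (b).

Outside the Cantor set $\bigcap_j\bigcup S_{i_1}\circ\dots\circ S_{i_j}(\overline\B)$, the mapping $F$ takes values in a countable union of scaled copies of $J$. This union has measure zero, so $\rank DF\leq3$ outside the Cantor set. By continuity of $DF$, the same holds everywhere.
\end{proof}

\subsection{Conclusion of the proof}
Let $d=n-m$. Take $\gamma$ from Lemma~\ref{L:class} and $F$ from Proposition~\ref{P:ex}, and define
$$
f:\R^{d+3}\times\R^{m-3}=\R^n\to\R^{m+1},\qquad f(x,t)=(F(x),t).
$$
Then $f\in C^{\ell,\alpha}$ and $\rank Df\leq m$. Let $\Delta=\overline\B\times[0,1]^{m-3}$. The mapping $f$ sends $\partial\Delta$ into $\partial[0,1]^{m+1}$. Up to sign, this restriction represents the $(m-3)$-fold suspension of $\gamma$, so it is not homotopic to a constant.

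Let $B$ be the ball of radius $1/4$ about the center of $[0,1]^{m+1}$. If $g$ is continuous and $|g-f|<1/4$ on $\Delta$, then $B\subset g(\Delta)$. Indeed, for $y\in B$ the restrictions of $f$ and $g$ to $\partial\Delta$ are homotopic in $\R^{m+1}\setminus\{y\}$, so the latter does not extend over $\Delta$ without meeting $y$. By Sard's theorem, no smooth mapping of rank at most $m$ can be this close to $f$ on $\Delta$.

By Proposition~\ref{P:ex}(b), the restriction of $f$ to $S_1^j(\overline\B)\times[0,L^{-j}]^{m-3}$ is a copy of $f|_\Delta$, up to affine changes of variables. As $j\to\infty$, these sets shrink to a point $x_o$. This proves part (a) for $N=m+1$. For larger $N$, regard $f$ as a mapping into $\R^N$. The projection onto $\R^{m+1}$ of any approximation would again be an approximation.

For part (b), let $\psi:\R^{m+1}\to\Sph^{m+1}$ be a smooth mapping of degree one that is constant outside $B$. Then $\psi\circ f$ is constant outside a compact subset of the interior of $\Delta$. It therefore extends to a $C^{\ell,\alpha}$ mapping of $\Sph^n=\R^n\cup\{\infty\}$ into $\Sph^{m+1}$, of rank at most $m$. Up to sign, this mapping represents the $(m-2)$-fold suspension of $\gamma$, which is nonzero.
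\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bates1} S.~M. Bates, On the image size of singular maps. I, \emph{Proc. Amer. Math. Soc.} 114 (1992), 699--705.

\bibitem{Bates2} S.~M. Bates, Toward a precise smoothness hypothesis in Sard's theorem, \emph{Proc. Amer. Math. Soc.} 117 (1993), 279--283.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BHS} B. Bojarski, P. Haj\l asz, P. Strzelecki, Sard's theorem for mappings in H\"older and Sobolev spaces, \emph{Manuscripta Math.} 118 (2005), 383--397.

\bibitem{Curtis} E.~B. Curtis, Some nonzero homotopy groups of spheres, \emph{Bull. Amer. Math. Soc.} 75 (1969), 541--544.

\bibitem{DM} D.~M. Davis, M. Mahowald, The $SO(n)$-of-origin, \emph{Forum Math.} 1 (1989), 239--250.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

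\bibitem{FKR} A. Ferone, M.~V. Korobkov, A. Roviello, On some universal Morse--Sard type theorem, arXiv:1706.05266.

\bibitem{Galeski} J. Ga\l\k{e}ski, Besicovitch--Federer projection theorem for mappings having constant rank of the Jacobian matrix, arXiv:1612.04578.

\bibitem{GH1} P. Goldstein, P. Haj\l asz, $C^1$ mappings in $\R^5$ with derivative of rank at most $3$ cannot be uniformly approximated by $C^2$ mappings with derivative of rank at most $3$, \emph{J. Math. Anal. Appl.} 468 (2018), 1108--1114.

\bibitem{GH2} P. Goldstein, P. Haj\l asz, Smooth approximation of mappings with rank of the derivative at most $1$, arXiv:2205.09941.

\bibitem{GHP} P. Goldstein, P. Haj\l asz, P. Pankka, Topologically nontrivial counterexamples to Sard's theorem, \emph{Int. Math. Res. Not. IMRN} (2020); arXiv:1804.07658.

\bibitem{Guth1} L. Guth, Homotopically non-trivial maps with small $k$-dilation, arXiv:0709.1241.

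\bibitem{Guth2} L. Guth, Contraction of areas vs. topology of mappings, \emph{Geom. Funct. Anal.} 23 (2013), 1804--1902.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hilton} P.~J. Hilton, On the homotopy groups of the union of spheres, \emph{J. London Math. Soc.} 30 (1955), 154--172.

\bibitem{Kaufman} R. Kaufman, A singular map of a cube onto a square, \emph{J. Differential Geom.} 14 (1979), 593--594.

\bibitem{Moreira} C.~G.~T. de A. Moreira, Hausdorff measures and the Morse--Sard theorem, \emph{Publ. Mat.} 45 (2001), 149--162.

\bibitem{Sard} A. Sard, The measure of the critical values of differentiable maps, \emph{Bull. Amer. Math. Soc.} 48 (1942), 883--890.

\bibitem{Serre} J.-P. Serre, Homologie singuli\`ere des espaces fibr\'es. Applications, \emph{Ann. of Math.} 54 (1951), 425--505.

\bibitem{Toda} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Princeton University Press, 1962.

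\bibitem{WY} S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups, \emph{Geom. Funct. Anal.} 24 (2014), 387--402.

\bibitem{Whitehead} J.~H.~C. Whitehead, On $C^1$-complexes, \emph{Ann. of Math.} 41 (1940), 809--824.

\bibitem{Yomdin} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} 264 (1983), 495--515.

\end{thebibliography}

\end{document}
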